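# The Birch and Swinnerton-Dyer formula for CM elliptic curves of analytic rank one, via tame heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Birch and Swinnerton-Dyer formula for CM elliptic curves over $\mathbb Q$ of analytic rank one. The argument is the same at every prime. Its main step is a count of binary quadratic forms, which leads from the Gross–Kohnen–Zagier theorem to Perrin-Riou's formula for elliptic units.

## 1. Introduction

For an elliptic curve $E/\mathbb Q$ whose $L$-function vanishes to order $r$ at $s=1$, Birch and Swinnerton-Dyer (BSD) conjectured that $E(\mathbb Q)$ has rank $r$, that $\text{Ш}(E/\mathbb Q)$ is finite, and that

$$\frac{L^{(r)}(E,1)}{r!\,\Omega_E\operatorname{Reg}(E/\mathbb Q)}=\frac{\#\text{Ш}(E/\mathbb Q)\prod_q\operatorname{Tam}_q(E/\mathbb Q)}{(\#E(\mathbb Q)_{\rm tor})^2}.\tag{1.1}$$

The period is $\Omega_E=\int_{E(\mathbb R)}|\omega|$, where $\omega$ is a Néron differential. For $r\le1$ the first two assertions are theorems of Gross–Zagier and Kolyvagin [GZ, Ko]. This article gives a new proof of the following result.

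**Theorem 1.1.** *Formula (1.1) holds for every elliptic curve $E/\mathbb Q$ with complex multiplication and $\operatorname{ord}_{s=1}L(E,s)=1$.*

The rank-zero analogue is due to Burungale and Flach [BF], who use the main conjecture of Rubin and Johnson-Leung–Kings [Ru1, JLK]. Theorem 1.1 is the main theorem of Wan, Xiang and Xu [WXX]. They treat split, inert and ramified primes separately, using a local plus-minus theory, $p$-adic Waldspurger formulas, a main conjecture for a quartic CM field, and machine computations for a list of curves. The theorem is also a special case of the result of two preprints of OpenAI [OA1, OA2]. There the prime $2$ needs its own paper, and odd primes are handled through many-variable Selmer determinants, CM measures and theta series.

The proof below makes no distinction between primes. It uses no $p$-adic $L$-function and no machine computation. Besides the results of Gross–Zagier and Kolyvagin, its main inputs are the complex Gross–Kohnen–Zagier formula [GKZ] and the two theorems already needed in rank zero: the main conjecture [JLK] and the explicit reciprocity law [Ka2].

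### 1.1. The logarithm formula

Fix a prime $p$, and let $S$ be the set of primes dividing $p$ or the conductor of $E$. The main conjecture computes the index of an elliptic-unit class in terms of the right side of (1.1). It remains to express that class through $L'(E,1)$.

We do this for every *zeta class*. This means a class in $H^1(\mathbb Z[1/S],V_pE)$ that extends to abelian fields of prime conductor, with the usual norm relation and with dual exponentials equal to $b$ times the twisted $L$-values (Definition 2.2).

**Theorem 1.2 (Logarithm formula).** *Let $E/\mathbb Q$ be any elliptic curve of analytic rank one, let $p$ be any prime, and let $P\in E(\mathbb Q)$ have infinite order. A zeta class $z$ with constant $b$ satisfies*

$$z=\pm\, b\,\frac{L_S'(E,1)}{\Omega_E\langle P,P\rangle}\,\log_\omega(P)\cdot P .$$

We prove this modulo growing powers of $p$. To a character $\lambda:(\mathbb Z/\ell)^\times\to\mathbb Z/p^n$ of large prime conductor we attach a sum of modular symbols $\delta_\lambda=\sum_j\lambda(j)[j/\ell]$, and a tame height $h_\lambda$ of two points $x,y\in E(\mathbb Q)$.

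**1.1.1. Arithmetic side.** Write $z=ax$. The reciprocity law for the Brauer group of $\mathbb Q$ compares $a\,h_\lambda$ with $\log_\omega(y)\,\delta_\lambda$. This is done in Section 3.

**1.1.2. Analytic side.** Take $x,y$ to be Heegner points of coprime discriminants $D_0,D_1$. Then $h_\lambda$ is computed by intersecting Heegner divisors at finite primes. The sum $\delta_\lambda$ is computed by intersecting vertical lines with closed geodesics attached to $\mathbb Q(\sqrt{D_0D_1})$. Section 4 shows that both computations give the same sum over quadratic forms.

**1.1.3. Comparison.** By Chebotarev's theorem, $\lambda$ can be chosen so that $h_\lambda$ has bounded valuation as $n\to\infty$. Cancelling $h_\lambda$ gives Theorem 1.2 in Section 5. Theorem 1.1 is deduced in Section 6.

### 1.2. Sources of the method

For Kato's zeta element, the identity in Theorem 1.2 is, up to sign, a conjecture of Perrin-Riou [PR2]. See [Ru2] for elliptic units at ordinary primes and [BDV] for odd semistable primes. Comparing two formulas for one height is the method of [PR1, PR2, Ru2], where the height is $p$-adic. The passage from such an identity and a main conjecture to BSD is also known [BKS1].

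Tame heights come from Mazur and Tate [MT], and Theorem 4.6 is a weak form of their conjecture in rank one. Burns, Kurihara and Sano [BKS2] argue in the direction opposite to ours, from Perrin-Riou's conjecture to that of Mazur and Tate.

The closest precedent is [OA1, OA2]. Their introductions describe a tame height calculation at moving primes that gives the rank-one logarithmic identity without an ordinarity hypothesis. We have not compared the details of that calculation with ours, and we claim priority neither for that strategy nor for the identity. Our contribution is the short proof in Sections 3 and 4 and the resulting uniform proof of Theorem 1.1. No result of [WXX, OA1, OA2] is used.

The count in Lemma 4.5 is modelled on the intersections of geodesics with the winding element in [DPV]. The commutator in Proposition 3.3 comes from the Kummer theory of [JR].

## 2. Zeta classes and modular symbols

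Until the end of Section 5, $E/\mathbb Q$ is any elliptic curve of analytic rank one and $p$ is any prime.

### 2.1. Notation and classical results

Let $N$ be the conductor of $E$, let $f=\sum a_nq^n$ be its newform, and put $\omega_f=2\pi if(z)\,dz$. Write

$$T=T_pE,\qquad V=T\otimes\mathbb Q_p,\qquad m_\ell=\#E(\mathbb F_\ell)=\ell+1-a_\ell,\qquad e_S=\prod_{q\in S}L_q(E,1)^{-1}\in\mathbb Q^\times .$$

A set of primes in the subscript of an $L$-function indicates omitted Euler factors, so $L'_S(E,1)=e_SL'(E,1)$. Néron–Tate pairings $\langle\ ,\ \rangle$ are taken relative to $\mathbb Q$, so that $\operatorname{Reg}(E/\mathbb Q)=\langle P,P\rangle$ for a generator $P$ modulo torsion. We identify points with their Kummer classes.

We use the following facts.

**(F1)** The group $E(\mathbb Q)$ has rank one, $\text{Ш}(E/\mathbb Q)$ is finite, and $L'(E,1)/(\Omega_E\langle P,P\rangle)$ is rational for nontorsion $P$ [GZ, Ko]. This number is positive, by [GZ] and the nonnegativity of central values of quadratic twists [Gu].

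**(F2)** The image of $G_{\mathbb Q}$ in $\mathrm{GL}(V)$ is irreducible and contains an open subgroup of a maximal torus. This follows from [Se] or from the theory of complex multiplication.

**(F3)** Let $k/\mathbb Q_q$ be finite. If $q\neq p$, then $H^1(k,T)$ is finite and equal to the Kummer image, and $\#H^1(k,E[p^n])=(\#E(k)[p^n])^2$. If $q=p$, write $\exp^*(u)=\exp^*_\omega(u)\,\omega$. The Tate pairing of $u\in H^1(k,T)$ with $Q\in E(k)$ is then $\operatorname{Tr}_{k/\mathbb Q_p}(\exp^*_\omega(u)\log_\omega Q)$, and the kernel of $\exp^*$ is the Kummer image [Mi2, Ch. I], [Ka1, II.1.4.1].

**Lemma 2.1.** $H^1(\mathbb Z[1/S],T)=E(\mathbb Q)\otimes\mathbb Z_p$.

*Proof.* Pair a class $u$ with a nontorsion point $P$. The local pairings sum to zero, so $\exp^*_\omega(u)\log_\omega P=0$. Hence $u$ is a Selmer class. Now use the finiteness of $\text{Ш}(E/\mathbb Q)$. ∎

### 2.2. Zeta classes

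**Definition 2.2.** Let $b\in\mathbb Q$. A class $z\in H^1(\mathbb Z[1/S],V)$ is a *zeta class with constant $b$* if the following holds for some integer $M_0\geq1$. For every prime $\ell>M_0$ and every real field $F\subset\mathbb Q(\mu_\ell)$ in which all primes $q\le M_0$ split completely, there is $z_F\in H^1(\mathcal O_F[1/S\ell],V)$ such that:

1. $M_0z_F$ comes from $H^1(\mathcal O_F[1/S\ell],T)$;
2. $\operatorname{cor}_{F/\mathbb Q}z_F=(m_\ell/\ell)\,z$;
3. $\exp^*_\omega(z_F)=b\,\vartheta_F$, where $\vartheta_F\in F$ satisfies, for every character $\chi$ of $\operatorname{Gal}(F/\mathbb Q)$,

$$\sum_\sigma\chi(\sigma)\,\sigma(\vartheta_F)=L_{S\ell}(E,\chi,1)/\Omega_E.\tag{2.1}$$

### 2.3. Admissible characters

For $s\in\mathbb Q$ put $[s]=\Omega_E^{-1}\operatorname{Re}\int_\infty^s\omega_f$. By the Manin–Drinfeld theorem these are rational numbers with a common denominator.

**Definition 2.3.** Let $M\ge Np$. An *$M$-admissible character* is a surjection $\lambda:(\mathbb Z/\ell)^\times\to\mathbb Z/p^n$, with $\ell>M$ prime, that kills all integers $k$ with $0<|k|\le M$.

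We extend $\lambda$ to $\mathbb Q^\times$ by $\lambda(\ell)=0$, and we also regard it as a character of $G_{\mathbb Q}$. It cuts out a real field $F$ in which all primes $q\leq M$ split completely. Put

$$\delta_\lambda=\sum_{j=1}^{\ell-1}\lambda(j)\,[j/\ell].$$

For fixed $M$, we write $u\approx u'$ if $u-u'\in p^{n-c}\mathbb Z_p$ with $c$ independent of $\lambda$, $\ell$ and $n$. Elements of $\mathbb Z/p^n$ are lifted arbitrarily to $\mathbb Z_p$. The lifts do not matter, because they are only multiplied by $p$-adically bounded numbers. A sign $\pm$ in such a relation may depend on $\lambda$.

**Lemma 2.4.** *Let $F\subset\mathbb Q(\mu_\ell)$ be real, with $\ell\notin S$, and suppose that all primes of $S$ split completely in $F$. Put $\eta_j=\operatorname{Tr}_{\mathbb Q(\mu_\ell)/F}(e^{2\pi ij/\ell})$. The unique solution of (2.1) is*

$$\vartheta_F=\frac{e_S}{\ell}\sum_{j=1}^{\ell-1}[j/\ell]\,\eta_j .$$

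*If $F$ is cut out by an admissible $\lambda$, then $\sum_\sigma\lambda(\sigma)\sigma(\vartheta_F)\approx e_S\delta_\lambda$ under any embedding $F\to\mathbb Q_p$.*

*Proof.* For $\chi\ne1$, equation (2.1) is Birch's formula $L(E,\chi,1)/\Omega_E=\ell^{-1}\tau(\chi)\sum_j\bar\chi(j)[j/\ell]$, where $\tau(\chi)$ is the Gauss sum. For $\chi=1$ both sides vanish, since $\sum_j[j/\ell]=(a_\ell-2)[0]=0$. Uniqueness is Fourier inversion.

Since $\eta_1$ has trace $-1$, we have $\sum_\sigma\lambda(\sigma)\sigma(\eta_j)\equiv\sum_\sigma\lambda(\sigma)\sigma(\eta_1)+\lambda(j)\pmod{p^n}$. Multiply by $[j/\ell]$ and sum over $j$. The last assertion follows from $\sum_j[j/\ell]=0$ and $\ell\equiv1\pmod{p^n}$. ∎

## 3. Arithmetic side: A tame height

### 3.1. Definition of the height

Let $x,y\in E(\mathbb Q)$ have infinite order. Let

$$0\to\mathbb G_m\to G\to E\to0$$

be an extension with class $\pm y\in E(\mathbb Q)=\operatorname{Ext}(E,\mathbb G_m)$, and let $\tilde x\in G(\mathbb Q)$ lift $x$. Take $M$ so large that the extension and the point extend over $\mathbb Z[1/M!]$.

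**Definition 3.1.** For $\ell>M$, the reduction of $m_\ell\tilde x$ modulo $\ell$ lies in $\mathbb G_m(\mathbb F_\ell)$. Call it $w_\ell$. The *tame height* attached to an admissible $\lambda$ is $h_\lambda=\lambda(w_\ell)\in\mathbb Z/p^n$.

Let $\tilde\kappa:G_{\mathbb Q}\to T_pG$ be a Kummer cocycle of $\tilde x$, with image $\kappa_x$ in $T$. Let $\kappa_y$ be a Kummer cocycle of $y$, and let $e$ be the Weil pairing. The extension $0\to\mathbb Z_p(1)\to T_pG\to T\to0$ has class $\pm\kappa_y$ [De, §10.2]. This has two consequences.

- Over any extension $k$ of $\mathbb Q$, the connecting map $\partial:H^1(k,E[p^n])\to H^2(k,\mu_{p^n})$ is cup product with $\pm\kappa_y$.
- If $\sigma$ acts trivially on $T$ and $\tilde t\in T_pG$ lifts $t\in T$, then, with a fixed sign,

$$(\sigma-1)\tilde t=\pm e(t,\kappa_y(\sigma)).\tag{3.1}$$

### 3.2. The reciprocity computation

**Proposition 3.2 (Arithmetic side identity).** *Let $z=ax$, with $a\in\mathbb Q_p$, be a zeta class with constant $b$, and suppose $M\geq M_0$. For $M$-admissible $\lambda$,*

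$$m_\ell^2\,a\,h_\lambda\approx\pm\, m_\ell^2\,b\,e_S\log_\omega(y)\,\delta_\lambda .$$

*Proof.* After multiplying $z$, $b$ and all $z_F$ by one nonzero integer, we may assume that $a\in\mathbb Z_p$, that $z_F$ has coefficients in $T$, and that the norm relation holds with coefficients in $T$. Here we use that the torsion of $H^1(\mathbb Z[1/S\ell],T)$ is $E(\mathbb Q)[p^\infty]$, independently of $\ell$.

Put $W=E[p^n]$. All global cochains below are on the Galois group of the maximal extension of $\mathbb Q$ unramified outside $M!\,\ell\infty$.

*Step 1: a Brauer class.* By Shapiro's lemma, $z_F$ gives a cocycle $\sum_\sigma\varphi_\sigma\otimes\sigma$ with values in $W\otimes\mathbb Z[\operatorname{Gal}(F/\mathbb Q)]$. Thus $\varphi_\sigma(gh)=\varphi_\sigma(g)+g\varphi_{g^{-1}\sigma}(h)$, and $\varphi_\sigma|_{G_F}$ represents $\sigma z_F$. Put

$$\alpha=\sum_\sigma\varphi_\sigma,\qquad\beta=\sum_\sigma\lambda(\sigma)\varphi_\sigma .$$

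Then $\alpha$ represents $\operatorname{cor}z_F$, and $d\beta=-\lambda\cup\alpha$. After changing the cocycle by a coboundary, we may assume that $\alpha$ is the image of the $G[p^n]$-valued cocycle $\tilde\alpha=(am_\ell/\ell)\tilde\kappa$. Lift $\beta$ to a $G[p^n]$-valued cochain $\tilde\beta$. Then

$$\xi=d\tilde\beta+\lambda\cup\tilde\alpha$$

is a $2$-cocycle with values in $\mu_{p^n}$. Its local invariants in $\mathbb Z/p^n$ sum to zero, and they vanish outside $M!\,\ell\infty$.

*Step 2: the places $v\le M$ and $v=\infty$.* Here $\lambda$ vanishes on the decomposition group. So $\beta$ is locally a cocycle and $[\xi]=\partial[\beta]$.

If $v\ne p$, the order of $H^1(\mathbb Q_v,W)$ is bounded independently of $n$, so $\operatorname{inv}_v\xi\approx0$. At $p$ we have $[\beta]=\sum_\sigma\lambda(\sigma)\operatorname{loc}(\sigma z_F)$, localized at one place of $F$ above $p$. Fact (F3) and Lemma 2.4 give

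$$\operatorname{inv}_p\xi\approx\pm\, b\,e_S\log_\omega(y)\,\delta_\lambda .$$

*Step 3: the place $\ell$.* Lift $w_\ell$ to $w\in\mathbb Z_\ell^\times$. The points $m_\ell\tilde x$ and $w$ differ by an element of the kernel of reduction, which is $p$-divisible. Locally we therefore have $\tilde\alpha=(a/\ell)\kappa_w+du$, where $\kappa_w$ is a Kummer cocycle of $w$ and $u\in G[p^n]$. Hence

$$\xi=(a/\ell)\,\lambda\cup\kappa_w+d(\tilde\beta-\lambda\cup u).$$

The last term has values in $\mu_{p^n}$, so its class lies in $\partial H^1(\mathbb Q_\ell,W)$. By (F3) it is killed by $m_\ell^2$. Local class field theory gives $\operatorname{inv}_\ell(\lambda\cup\kappa_w)=\pm\lambda(w_\ell)$. As $\ell\equiv1\pmod{p^n}$, we get $m_\ell^2\operatorname{inv}_\ell\xi=\pm m_\ell^2\,a\,h_\lambda$. Summing the invariants finishes the proof. ∎

### 3.3. Nonvanishing of the height

**Proposition 3.3.** *For fixed $M$ there is a constant $c$ such that, for every $n>c$, some $M$-admissible character with values in $\mathbb Z/p^n$ satisfies $v_p(m_\ell)\le c$ and $v_p(h_\lambda)\le c$.*

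*Proof.* Put $L_n=\mathbb Q(\mu_{p^n},\,k^{1/p^n}:0<|k|\le M)$ and $L_\infty=\bigcup_nL_n$. Every prime $\ell>M$ that splits completely in $L_n$ carries an admissible character with values in $\mathbb Z/p^n$.

*Step 1: the height as a function of Frobenius.* For $\sigma\in G_{\mathbb Q}$, let $R_\sigma$ be its characteristic polynomial on $T$. By Cayley–Hamilton, the continuous function

$$\Phi(\sigma)=R_\sigma(\sigma)\,\tilde\kappa(\sigma)$$

has values in $\mathbb Z_p(1)$.

Let $\sigma$ be a Frobenius element at $\ell\equiv1\pmod{p^n}$, with $\ell>M$. Then $R_\sigma(1)=m_\ell$. Choose $\tilde x_n\in G(\overline{\mathbb F}_\ell)$ with $p^n\tilde x_n=\tilde x$. The element $u=R_\sigma(\sigma)\tilde x_n$ lies in $\overline{\mathbb F}_\ell^\times$ and satisfies $u^{p^n}=w_\ell$. Thus

$$\Phi(\sigma)\bmod p^n=(\sigma-1)u=w_\ell^{(\ell-1)/p^n}.$$

So $h_\lambda$ and $\Phi(\sigma)\bmod p^n$ have the same order.

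It now suffices to find one $\sigma$ that fixes $L_\infty$ and has $R_\sigma(1)\ne0$ and $\Phi(\sigma)\ne0$. Indeed, for each $n$, Chebotarev's theorem then gives Frobenius elements that fix $L_n$ and at which both functions have the same valuations as at $\sigma$.

*Step 2: making $R_\sigma(1)$ nonzero.* By (F2), some $g\in G_{\mathbb Q}$ acts on $V$ as an integer scalar $s>1$. Also, some $\tau$ acts with determinant $1$ and with eigenvalues that are not roots of unity. This $\tau$ fixes $\mu_{p^\infty}$.

By Kummer theory, conjugation by $g$ acts on the abelian group $\operatorname{Gal}(L_\infty/\mathbb Q(\mu_{p^\infty}))$ as multiplication by $s^2$. Hence $\sigma_0=g\tau g^{-1}\tau^{-s^2}$ fixes $L_\infty$. It acts on $V$ as $\tau^{1-s^2}$, so $R_{\sigma_0}(1)\ne0$.

*Step 3: making $\Phi(\sigma)$ nonzero.* Let $H$ be the kernel of the action on $T$. The central element $g$ shows that $H^1(G_{\mathbb Q}/H,V)=0$, so the homomorphism $\kappa_x|_H$ is nonzero. Its image is $G_{\mathbb Q}$-stable and therefore spans $V$. Choose $\tau_1,\tau_2\in H$ with $e(\kappa_x(\tau_2),\kappa_x(\tau_1))\ne0$.

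Their commutator $\sigma_1$ fixes $L_\infty$, and it acts trivially on $T_pG$ by (3.1). Write $y=rx$ in $E(\mathbb Q)\otimes\mathbb Q$, so that $\kappa_y=r\kappa_x$ on $H$. By (3.1) again,

$$\tilde\kappa(\sigma_1)=(\tau_1-1)\tilde\kappa(\tau_2)-(\tau_2-1)\tilde\kappa(\tau_1)=\pm2r\,e(\kappa_x(\tau_2),\kappa_x(\tau_1))\ne0 .$$

Finally, $\Phi(\sigma_1\sigma_0)-\Phi(\sigma_0)=R_{\sigma_0}(1)\,\tilde\kappa(\sigma_1)\neq0$. So one of $\sigma_0$ and $\sigma_1\sigma_0$ has the required properties. ∎

## 4. Analytic side: A tame Gross–Kohnen–Zagier formula

### 4.1. Heegner divisors and closed geodesics

By [FH] there are odd coprime fundamental discriminants $D_0,D_1<-4$ such that every prime dividing $N$ splits in both quadratic fields and $L(E^{D_i},1)\ne0$ for $i=0,1$. Choose $r_i$ with $r_i^2\equiv D_i\pmod{4N}$.

Let $\mathcal Q(D,r)$ be the set of integral forms $[Na,b,c]=NaX^2+bXY+cY^2$ of discriminant $D$ with $b\equiv r\pmod{2N}$. The group $\Gamma_0(N)$ acts on it. For $D<0$, let $Z(D,r)$ be the divisor on $X_0(N)$ obtained by summing, over the classes in $\mathcal Q(D,r)$, the root in the upper half-plane. Imprimitive forms and forms of both signs are included, so $Z(D,r)$ is defined over $\mathbb Q$. For $m\geq1$ prime to $2ND_0D_1$, put

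$$Z_*=Z(D_0,r_0),\qquad Z_m=Z(D_1m^2,r_1m),\qquad\Delta_m=D_0D_1m^2,\qquad\mathcal Q_m=\mathcal Q(\Delta_m,r_0r_1m).$$

Define a character of $\mathbb Q^\times$ by the product of Hilbert symbols $\varepsilon(k)=\prod_{v\mid D_0}(k,D_0D_1)_v$. It is trivial on norms from $\mathbb Q(\sqrt{D_0D_1})$. Quadratic reciprocity gives, for primes $q$,

$$\varepsilon(-1)=-1,\qquad\varepsilon(q)=\Big(\frac{D_0}q\Big)\ \text{ if } q\nmid D_0,\qquad\varepsilon(q)=\Big(\frac{D_1}q\Big)\ \text{ if } q\mid D_0 .$$

In particular $\varepsilon(N)=1$. The nonzero values of a form $Q=[Na,b,c]\in\mathcal Q_m$ differ by norms. So $\varepsilon$ takes on them a single value $\varepsilon(Q)=\varepsilon(a)$, the genus character of $Q$.

If $b\equiv r_0r_1m\pmod{2N}$ and $\nu_b=(\Delta_m-b^2)/4N$ is positive, then $\varepsilon(\nu_b)=-1$. Pairing $d$ with $\nu_b/d$ gives

$$\sum_{d\mid\nu_b}\varepsilon(d)=0.\tag{4.1}$$

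Let $C_Q$ be the geodesic from $(-b-\sqrt{\Delta_m})/2Na$ to $(-b+\sqrt{\Delta_m})/2Na$, and let $\Gamma_Q\subset\Gamma_0(N)$ be the stabilizer of $Q$. Put

$$\gamma_m=\sum_{Q\in\mathcal Q_m/\Gamma_0(N)}\varepsilon(Q)\,[\Gamma_Q\backslash C_Q]\in H_1(Y_0(N),\mathbb Z).$$

**Lemma 4.1.** *For a prime $q\nmid2N\Delta_m$,*

$$T_qZ_m=Z_{mq}+\Big(\frac{D_1}q\Big)Z_m,\qquad T_q\gamma_m=\gamma_{mq}+\Big(\frac{D_1}q\Big)\gamma_m .$$

*Proof.* Pull back to the upper half-plane, where both cycles become sums over all forms. The operator $T_q$ replaces $Q$ by the forms $Q(qX,Y)$ and $Q(X+jY,qY)$ for $0\le j<q$. A form $Q'$ occurs once for each lattice that contains $\mathbb Z^2$ with index $q$ and on which $Q'$ is integral.

If $q\nmid Q'$, there is one such lattice, given by the radical of $Q'$ modulo $q$. If $Q'=qQ''$, such lattices correspond to the $1+\big(\frac{\operatorname{disc}Q''}{q}\big)$ isotropic lines of $Q''$ modulo $q$. This proves the first formula. For the second, use also $\varepsilon(qQ'')=\big(\frac{D_0}q\big)\varepsilon(Q'')$. ∎

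### 4.2. Two formulas of Gross, Kohnen and Zagier

Put $A=Z_*-(\deg Z_*)\infty$ and $A'=Z_1-(\deg Z_1)\infty$. A subscript $f$ denotes the $f$-component in $J_0(N)(\mathbb Q)\otimes\mathbb Q$. Let $\|f\|^2=\int_{Y_0(N)}|f|^2\,dx\,dy$.

**Theorem 4.2** ([GKZ, Theorem B]). *We have*

$$\langle A_f,A'_f\rangle=\pm\frac{L'(E,1)}{2\pi\|f\|^2}\int_{\gamma_1}f(z)\,dz .$$

In [GKZ] the formula is stated on the quotient of $X_0(N)$ by the Fricke involution, with $4\pi$ in place of $2\pi$. Our divisors are the pullbacks of theirs, which doubles the height.

The second formula concerns finite primes. Let $\mathcal Q_m^-$ be the finite set of forms in $\mathcal Q_m$ with $ac<0$, and put

$$\Pi_m=\prod_{[Na,b,c]\in\mathcal Q_m^-}|a|^{-\varepsilon(|a|)}\in\mathbb Q^\times .$$

**Proposition 4.3** (cf. [GKZ, Ch. IV]). *For a prime $q\nmid6N\Delta_m$, the intersection number of $Z_*$ and $Z_m$ on the smooth model of $X_0(N)$ over $\mathbb Z_q$ is $(Z_*\cdot Z_m)_q=v_q(\Pi_m)$.*

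We need this for nonfundamental discriminants, so a proof is given in Appendix A.

### 4.3. Projection to the elliptic curve

Fix a modular parametrization $\phi:X_0(N)\to E$ with $\phi(\infty)=0$. Let $e_f$ be the projector onto the $f$-component of $H_1(Y_0(N),\mathbb Q)$.

We claim that some integral combination $\mathsf t$ of operators $T_m$, with $m$ squarefree and prime to $2ND_0D_1$, has degree zero and acts as $k\,e_f$, where $k$ is a nonzero multiple of $\deg\phi$. Consider the finitely many other systems of eigenvalues $(b_q)$ on this semisimple Hecke module, together with the system $b_q=q+1$. Each differs from $(a_q)$ at infinitely many primes. Choose a different such prime for each system, and multiply the operators $(T_q-b_q)/(a_q-b_q)$. This gives a complex combination of degree zero that acts as $e_f$. These conditions are linear over $\mathbb Q$, so they also have a rational solution, and we clear its denominators.

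By Lemma 4.1 there are integers $k_m$, almost all zero and the same in both sums, such that

$$B:=\mathsf tZ_1=\sum_mk_mZ_m,\qquad\gamma:=\mathsf t\gamma_1=\sum_mk_m\gamma_m.\tag{4.2}$$

Put $y=\phi_*A$ and $x=(k/\deg\phi)\,\phi_*A'$. Since $\mathsf t\infty=0$, the divisor $B$ has degree zero and class $\phi^*x$. The root number is $-1$, so $\phi_*A$ and $\phi_*A'$ are, up to torsion, twice the Heegner points of discriminants $D_0$ and $D_1$. By [GZ], $x$ and $y$ have infinite order.

**Lemma 4.4.** *For $s\in\mathbb Q$, with a sign independent of $s$, the intersection number of the path $\{\infty,s\}$ with $\gamma$ is*

$$\{\infty,s\}\cdot\gamma=\pm\frac{\Omega_E\langle x,y\rangle}{L'(E,1)}\,[s].$$

*Proof.* We have $\langle x,y\rangle=\langle\phi^*x,A\rangle=k\langle A'_f,A_f\rangle$. Theorem 4.2 therefore gives

$$\int_\gamma\omega_f=\pm4\pi^2i\,\|f\|^2\,\frac{\langle x,y\rangle}{L'(E,1)} .$$

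The Hecke operators prime to $N$ are self-adjoint for the intersection pairing. So we may replace $\{\infty,s\}$ by its $f$-component $\theta\in H_1(X_0(N),\mathbb Q)$, which has the same $\omega_f$-period. On the two-dimensional $f$-component, Riemann's bilinear relation reads

$$\theta\cdot\gamma=\pm\frac1{4\pi^2\|f\|^2}\operatorname{Im}\Big(\overline{\textstyle\int_\theta\omega_f}\,\int_\gamma\omega_f\Big).$$

Substituting the value of $\int_\gamma\omega_f$ gives the lemma. ∎

### 4.4. Counting quadratic forms

**Lemma 4.5.** *If $M\ge6N\Delta_m$ and $\lambda$ is $M$-admissible, then, with a sign depending only on the orientation convention,*

$$\sum_{j=1}^{\ell-1}\lambda(j)\,\big(\{\infty,j/\ell\}\cdot\gamma_m\big)=\pm\lambda(\Pi_{m\ell}).$$

*Proof.* The vertical line over $j/\ell$ meets $C_Q$ exactly when $a\,Q(j,\ell)<0$, and the sign of the crossing is $\operatorname{sgn}(a)$. So the left side is the sum of $\lambda(j)\,\varepsilon(|a|)$ over the pairs $(Q,j)$ with $Q\in\mathcal Q_m$, $0<j<\ell$ and $a\,Q(j,\ell)<0$. To such a pair attach the form

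$$Q'=Q(X+jY,\ell Y)=[Na,b',c']\in\mathcal Q_{m\ell}^-,\qquad b'=2Naj+b\ell,\quad c'=Q(j,\ell).$$

*Pairs with $\ell\nmid a$.* These correspond bijectively to the forms $Q'\in\mathcal Q^-_{m\ell}$ with $\ell\nmid b'$. Indeed, such a form has $\ell\nmid a$, and we recover $j\equiv b'/2Na\pmod\ell$ and $b=(b'-2Naj)/\ell$. The remaining coefficient $c$ is integral because both $4Nac$ and $\ell^2c$ are.

Here $\lambda(j)=\lambda(b')-\lambda(a)$. For fixed $b'$, the terms containing $\lambda(b')$ cancel by (4.1). These pairs therefore contribute

$$-\sum_{Q'\in\mathcal Q_{m\ell}^-,\ \ell\nmid b'}\varepsilon(|a|)\,\lambda(a).$$

If $\ell\mid b'$, then $a$ divides $\ell^2$ times a positive integer at most $M$, so $\lambda(a)=0$. We may thus drop the condition $\ell\nmid b'$, and the contribution is $\lambda(\Pi_{m\ell})$.

*Pairs with $\ell\mid a$.* Now $Q'=\ell Q''$ with $Q''=[Na'',b'',c'']\in\mathcal Q_m^-$, and

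$$Q=[N\ell a'',\ b''-2Na''j,\ Q''(-j,1)/\ell].$$

So the pairs giving a fixed $Q''$ correspond to the roots $j$ of $Na''j^2-b''j+c''$ modulo $\ell$. There are either no roots, or two distinct nonzero roots with product $c''/Na''$. Since $\lambda$ kills $N$, $a''$ and $c''$, these pairs contribute zero. ∎

### 4.5. Comparison with the tame height

Let $G_A$ be the group of degree-zero divisors on $X_0(N)$ prime to the support of $A$, modulo the divisors of functions $g$ with $g(A)=1$. It is a push-out of the generalized Jacobian with modulus the support of $A$. It is an extension of $J_0(N)$ by $\mathbb G_m$ with class $\pm[A]$, in which $\operatorname{div}g$ represents $g(A)\in\mathbb G_m$.

Let $G$ be the pullback of $G_A$ along $\phi^*:E\to J_0(N)$. Its class is $\pm\phi_*A=\pm y$. The supports of $A$ and $B$ are disjoint, so $\tilde x=(x,B)$ is a point of $G(\mathbb Q)$ above $x$.

Take $M$ so large that this construction extends over $\mathbb Z[1/M!]$. For each $m$ with $k_m\ne0$, require also that $M\ge6N\Delta_m$ and that $Z_m$ does not meet the support of $A$ over that ring.

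**Theorem 4.6 (Analytic side identity).** *For this $G$ and $\tilde x$, and for $M$-admissible $\lambda$,*

$$\delta_\lambda\approx\pm\frac{L'(E,1)}{\Omega_E\langle x,y\rangle}\,h_\lambda .$$

*Proof.* The class of $B$ lies in $\phi^*E$, so $(T_\ell-a_\ell)B=\operatorname{div}g$ for a function $g$ over $\mathbb Q$. Scale $g$ so that it has a nonzero reduction $\bar g$ modulo $\ell$.

By the Eichler–Shimura congruence, the effective divisor $T_\ell Z_m$ reduces to $(1+\ell)\bar Z_m$, because $\bar Z_m$ is defined over $\mathbb F_\ell$. Hence $g$ is a unit along $A$ at $\ell$, and $\operatorname{div}\bar g=m_\ell\bar B$. It follows that $g(A)$ is an $\ell$-adic unit that reduces to $w_\ell$. Thus $h_\lambda=\lambda(g(A))$.

Now let $q>M$ be a prime other than $\ell$. The fibre at $q$ is irreducible and $A$ has degree zero, so $v_q(g(A))=(A\cdot(T_\ell-a_\ell)B)_q$. CM points do not meet the cusps, and $(A\cdot Z_m)_q=0$ whenever $k_m\neq0$. Lemma 4.1 and Proposition 4.3 give

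$$v_q(g(A))=\sum_mk_m(Z_*\cdot Z_{m\ell})_q=\sum_mk_m\,v_q(\Pi_{m\ell}).$$

The character $\lambda$ kills $-1$ and all the remaining primes. Hence, by Lemma 4.5 and (4.2),

$$h_\lambda=\sum_mk_m\,\lambda(\Pi_{m\ell})=\pm\sum_j\lambda(j)\,\big(\{\infty,j/\ell\}\cdot\gamma\big).$$

Lemma 4.4 completes the proof. ∎

## 5. The logarithm formula

*Proof of Theorem 1.2.* Take $x$, $y$, $G$ and $\tilde x$ as in Section 4, and fix a sufficiently large $M$. By Lemma 2.1, $z=ax$ for some $a\in\mathbb Q_p$. Put

$$a'=b\,\frac{L'_S(E,1)}{\Omega_E\langle x,y\rangle}\log_\omega(y).$$

Proposition 3.2 and Theorem 4.6 give $m_\ell^2\,h_\lambda\,(a\mp a')\approx0$. Apply this to the characters of Proposition 3.3. For every large $n$, one of $a\pm a'$ then lies in $p^{n-c}\mathbb Z_p$, with $c$ independent of $n$. Hence $a=\pm a'$.

Finally, $x$ and $y$ are rational multiples of $P$, so $\log_\omega(y)\,x/\langle x,y\rangle=\log_\omega(P)\,P/\langle P,P\rangle$. ∎

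## 6. Birch–Swinnerton-Dyer formula in the CM case

### 6.1. Periods and regulators

Let $E$ now have complex multiplication by $K$, which has class number one. By isogeny invariance [Ca], we may assume that $\operatorname{End}(E_K)=\mathcal O:=\mathcal O_K$. Let $\psi$ be the Hecke character of $E$. Put $d_K=|\operatorname{disc}K|$, $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$, $K_p=K\otimes\mathbb Q_p$ and $U=\operatorname{Spec}\mathcal O[1/S]$. Write $\operatorname{Nm}$ for the norm from $K_p$ to $\mathbb Q_p$, and write $u\sim u'$ if $u/u'\in\mathbb Z_p^\times$.

The Weil restriction of $E_K$ is isogenous to $E\times E$. Hence $L(E/K,s)=L(E,s)^2$, the $\mathcal O$-module $E(K)$ has rank one, and $\text{Ш}(E/K)$ is finite. Moreover, the ratio of the two sides of the BSD formula over $K$ is the square of that ratio over $\mathbb Q$ [Mi1, Theorems 1 and 3].

Choose $\mathcal O$-generators $P_0$ of $E(K)/E(K)_{\rm tor}$, $c_0$ of $H_1(E(\mathbb C),\mathbb Z)$, and $\omega_0$ of the module of Néron differentials of $E_K$. The height pairing relative to $K$ is $2\langle\ ,\ \rangle$, and $\langle uP_0,u'P_0\rangle=\operatorname{Re}(u\bar u')\langle P_0,P_0\rangle$. Therefore

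$$\operatorname{Reg}(E/K)=d_K\langle P_0,P_0\rangle^2,\qquad\Omega_{E/K}=\frac1{\sqrt{d_K}}\int_{E(\mathbb C)}|\omega_0\wedge\bar\omega_0|=\Big|\int_{c_0}\omega_0\Big|^2.\tag{6.1}$$

The class $(\omega+\bar\omega)/\Omega_E$ has integral periods. Let $c_1=\beta c_0$, with $\beta\in\mathcal O$, be its Poincaré dual. Then $|\int_{c_1}\omega|=\Omega_E^{-1}\int_{E(\mathbb C)}|\omega\wedge\bar\omega|$, so

$$\operatorname{Nm}(\beta)=\frac{d_K}{\Omega_E^2}\,\Big|\int_{c_0}\omega\Big|^2.\tag{6.2}$$

### 6.2. The Poitou–Tate computation

**Lemma 6.1.** *We have $H^1(U,T)=E(K)\otimes\mathbb Z_p$. The group $H^2(U,T)$ is finite, and*

$$\#H^2(U,T)\sim\frac{\#\text{Ш}(E/K)\prod_v\operatorname{Tam}_v(E/K)}{\#E(K)_{\rm tor}}\;e_S^2\,\operatorname{Nm}(\log_{\omega_0}P_0).$$

*Proof.* The element $\log_{\omega_0}P_0$ is invertible in $K_p$. Pairing with all of $E(K)$ therefore gives the first assertion, as in Lemma 2.1.

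Let $\mathcal L\subset K_p$ be the image of $\prod_{v\mid p}E(K_v)$ under $\log_{\omega_0}$. Let $\mathrm{Sel}_0$ be the kernel of the localization map

$$\operatorname{Sel}_{p^\infty}(E/K)\to\bigoplus_{v\mid p}E(K_v)\otimes\mathbb Q_p/\mathbb Z_p=K_p/\mathcal L .$$

The subgroup $E(K)\otimes\mathbb Q_p/\mathbb Z_p$ already surjects onto the target, with kernel $\mathcal L/\mathcal O_p\log_{\omega_0}P_0$. Giving $\mathcal O_p$ volume one, we obtain

$$\#\mathrm{Sel}_0\sim\#\text{Ш}(E/K)\,\operatorname{vol}(\mathcal L)\,\operatorname{Nm}(\log_{\omega_0}P_0).$$

Since $K$ has no real place, Poitou–Tate duality [Mi2, I.4.10] gives, for every $p$, the exact sequence

$$0\to\mathrm{Sel}_0^\vee\to H^2(U,T)\to\bigoplus_{v\mid Np}E(K_v)[p^\infty]^\vee\to E(K)[p^\infty]^\vee\to0 .$$

The $\omega_0$-volume of $E(K_v)$ is $\operatorname{Tam}_v(E/K)\,L_v(E/K,1)^{-1}$. For $v\nmid p$ it equals $\#E(K_v)[p^\infty]$ up to a $p$-adic unit. For $v\mid p$, the logarithm has kernel $E(K_v)_{\rm tor}$ and locally preserves volume. Hence

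$$\operatorname{vol}(\mathcal L)\prod_{v\mid Np}\#E(K_v)[p^\infty]\sim e_S^2\prod_v\operatorname{Tam}_v(E/K).$$

The last three displays give the formula. ∎

### 6.3. Elliptic units

We recall the construction of [Ka2, §§15.5–15.9]. Let $\mathfrak m$ be a multiple of $N$, and let $\mathfrak a\neq\mathcal O$ be an ideal prime to $6p\mathfrak m$. The elliptic units ${}_{\mathfrak a}z_{p^k\mathfrak m}$ are norm compatible in the tower of ray class fields $K(p^k\mathfrak m)$.

Let $K'\subset K(p^\infty\mathfrak m)$ be finite over $K$, and let $c\in T$. Twisting the units by $c\otimes(\zeta_{p^k})_k^{\otimes-1}\in T(-1)$ and corestricting gives a class in $H^1(\mathcal O_{K'}[1/p\mathfrak m],T)$ that is $\mathcal O_p$-linear in $c$. Under this twist, an Artin symbol $\sigma_{\mathfrak b}$ fixing $K'$ becomes multiplication by $\bar\psi(\mathfrak b)$. If $\sigma_{\mathfrak a}$ fixes $K'$, we divide by the nonzero element $\operatorname{Nm}\mathfrak a-\bar\psi(\mathfrak a)$ and obtain

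$$z_{K',\mathfrak m}(c)\in H^1(\mathcal O_{K'}[1/p\mathfrak m],V).$$

Put $z(c)=z_{K,N}(c)$. We use two properties.

**(E1) Norm relation** [JLK, §3.2]. Passing from the modulus $N$ to $N\ell$, for $\ell\nmid Np\operatorname{Nm}\mathfrak a$, multiplies the norm of the units by $\prod_{\mathfrak l\mid\ell}(1-\sigma_{\mathfrak l}^{-1})$. Thus $z_{K,N\ell}(c)=(m_\ell/\ell)\,z(c)$.

**(E2) Explicit reciprocity law** [Ka2, Proposition 15.9]. Suppose that $c\in H_1(E(\mathbb C),\mathbb Z)$ is Poincaré dual to $t\omega+\bar t\bar\omega$. Then $s=\exp^*_\omega(z_{K',\mathfrak m}(c))$ lies in $K'$, and

$$\sum_\sigma\chi(\sigma)\,\sigma(s)=t\,L_{p\mathfrak m}(\bar\psi,\chi,1)$$

for every character $\chi$ of $\operatorname{Gal}(K'/K)$. We fix the sign of Poincaré duality so that no sign appears here.

**Proposition 6.2.** *For nontorsion $P\in E(\mathbb Q)$,*

$$z(c_1)=\pm\frac{L'_S(E,1)}{\Omega_E\langle P,P\rangle}\log_\omega(P)\cdot P .$$

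*Proof.* Fix $\mathfrak a$. Let $M_0$ be a common multiple of $Np$, of $\operatorname{Nm}\mathfrak a$, and of the norm of $\operatorname{Nm}\mathfrak a-\bar\psi(\mathfrak a)$. For $\ell$ and $F$ as in Definition 2.2, the symbol $\sigma_{\mathfrak a}$ fixes $KF$. By (E2), Lemma 2.4 and Fourier inversion, $\exp^*_\omega(z_{KF,N\ell}(c_1))=\vartheta_F$.

For $\alpha\in\mathcal O$, put $z_F=\operatorname{cor}_{KF/F}(\alpha\,z_{KF,N\ell}(c_1))$. The adjoint of $\alpha$ under the Weil pairing is $\bar\alpha$, so $\exp^*_\omega(z_F)=\operatorname{Tr}_{KF/F}(\bar\alpha\vartheta_F)=\operatorname{Tr}(\alpha)\,\vartheta_F$. Together with (E1), this shows that $\operatorname{cor}_{K/\mathbb Q}(\alpha\,z(c_1))$ is a zeta class with constant $\operatorname{Tr}(\alpha)$.

By Lemma 6.1, $z(c_1)=uP$ for some $u\in K_p$. Theorem 1.2 now gives

$$\operatorname{Tr}(\alpha u)=\pm\operatorname{Tr}(\alpha)\,\frac{L'_S(E,1)}{\Omega_E\langle P,P\rangle}\log_\omega(P).$$

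Taking $\alpha=\sqrt{-d_K}$ shows that $u\in\mathbb Q_p$. Taking $\alpha=1$ then proves the proposition. ∎

### 6.4. The CM main conjecture

Let $\Gamma$ be the Galois group of the $\mathbb Z_p^2$-extension of $K$. Let $\mathcal O_L$ be the ring of integers of a finite extension $L/\mathbb Q_p$, and put $\Lambda=\mathcal O_L[[\Gamma]]$, with $G_K$ acting by the inverse of the tautological character.

**Theorem 6.3** ([JLK, §5], in the form of [BF, Theorem 4.1]). *Let $p$ be any prime, and let $\eta:\operatorname{Gal}(K(p^\infty N)/K)\to\mathcal O_L^\times$ have finite order. Over the fraction field of $\Lambda$, the perfect complex $C=R\Gamma(U,\Lambda(\eta)(1))$ becomes a line in degree one. In this line, the $\eta$-twist $\mathbf z$ of $(\operatorname{Nm}\mathfrak a-\sigma_{\mathfrak a})^{-1}({}_{\mathfrak a}z_{p^kN})_k$ is a $\Lambda$-basis of $\det_\Lambda^{-1}C$.*

**Corollary 6.4.** *Write $z(c_0)=a_0P_0$ with $a_0\in K_p$. Then $\operatorname{Nm}(a_0)\sim\#H^2(U,T)/\#E(K)_{\rm tor}$.*

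*Proof.* Fix an embedding $\iota:K\to L$, and put $T_\iota=T\otimes_{\mathcal O_p,\iota}\mathcal O_L$. The character of $T_\iota(-1)$ is the product of a finite-order character $\eta$ and a character of $\Gamma$. So $T_\iota=\Lambda(\eta)(1)\otimes_\Lambda\Lambda/\mathfrak q$ for a prime $\mathfrak q$ with $\Lambda/\mathfrak q=\mathcal O_L$, and $C\otimes^{\mathbf L}\Lambda/\mathfrak q=R\Gamma(U,T_\iota)$.

By Lemma 6.1, the latter complex is rationally a line in degree one. By Nakayama's lemma, $C_{\mathfrak q}$ is a free module of rank one placed in degree one. The element $\operatorname{Nm}\mathfrak a-\sigma_{\mathfrak a}$ is invertible at $\mathfrak q$, so $\mathbf z$ lies in this module, and it reduces to a unit multiple of $z(c_0)$.

Determinants commute with base change. Hence $z(c_0)$ is a basis of $\det^{-1}_{\mathcal O_L}R\Gamma(U,T_\iota)$. In other words, the normalized valuation of $\iota(a_0)$ is the length of $H^2(U,T_\iota)$ minus that of $H^1(U,T_\iota)_{\rm tor}$. Add these equalities for the two embeddings $\iota$. ∎

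### 6.5. The final proof

*Proof of Theorem 1.1.* Write $P=uP_0$ modulo torsion and $\omega_0=u'\omega$, with $u,u'\in K^\times$. Since $z(c_1)=\beta\,z(c_0)$, Proposition 6.2 gives

$$a_0=\pm\frac{e_SL'(E,1)}{\Omega_E\langle P,P\rangle}\cdot\frac{u^2}{\beta u'}\,\log_{\omega_0}P_0 .$$

We have $\langle P,P\rangle=\operatorname{Nm}(u)\langle P_0,P_0\rangle$. By (6.1) and (6.2), we also have $\operatorname{Nm}(\beta u')=d_K\Omega_{E/K}/\Omega_E^2$. Taking norms therefore gives

$$\operatorname{Nm}(a_0)=\frac{L'(E,1)^2}{\Omega_{E/K}\operatorname{Reg}(E/K)}\;e_S^2\,\operatorname{Nm}(\log_{\omega_0}P_0).$$

Compare this with Corollary 6.4 and Lemma 6.1. The nonzero factor $e_S^2\operatorname{Nm}(\log_{\omega_0}P_0)$ cancels, leaving

$$\frac{L'(E,1)^2}{\Omega_{E/K}\operatorname{Reg}(E/K)}\sim\frac{\#\text{Ш}(E/K)\prod_v\operatorname{Tam}_v(E/K)}{(\#E(K)_{\rm tor})^2}.$$

This is the $p$-part of the BSD formula over $K$. By §6.1, the ratio of the two sides of (1.1) is then a $p$-adic unit for every $p$. It is a positive rational number by (F1), so it equals $1$. ∎

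## Appendix A. Intersections of Heegner divisors

We prove Proposition 4.3 by the method of [GKZ, Ch. IV]. Put $D=D_1m^2$, $r=r_1m$, $\Delta=D_0D$ and $\rho=r_0r$.

*Step 1: the moduli problem.* The divisor $Z(D,r)$ parametrizes triples $(\mathcal E,C,\beta)$. Here $\mathcal E$ is an elliptic curve, $C$ is a cyclic subgroup of order $N$, and $\beta$ is an endomorphism of trace $r$ and degree $(r^2-D)/4$ that kills $C$. The form $[Na,b,c]$ with root $\tau$ corresponds to $\mathcal E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$, $C=\langle1/N\rangle$ and $\beta=(r-b)/2-Na\tau$.

Write $\alpha$ for the corresponding endomorphism for $Z_*$. All these objects have automorphism group $\{\pm1\}$. So $(Z_*\cdot Z_m)_q$ is the sum, over isomorphism classes of quadruples $(\mathcal E,C,\alpha,\beta)$ over $\overline{\mathbb F}_q$, of the lengths of their deformation rings. Since $\alpha$ and $\beta$ generate different quadratic fields, $\mathcal E$ is supersingular.

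*Step 2: the order generated by $\alpha$ and $\beta$.* Put $\alpha_0=2\alpha-r_0$ and $\beta_0=2\beta-r$, and define $b$ by $\alpha_0\beta_0+\beta_0\alpha_0=2b$. Then

$$(\rho-b)/2=\deg(\alpha+\beta)-\deg\alpha-\deg\beta$$

is divisible by $N$, so $b\equiv\rho\pmod{2N}$. The element $j=\alpha\beta-\beta\alpha$ anticommutes with $\alpha_0$ and $\beta_0$. It satisfies $j^2=-N\nu_b$ with $\nu_b=(\Delta-b^2)/4N$, so $\nu_b>0$. The order $\mathcal S_b=\mathbb Z[\alpha,\beta]$ depends only on $b$.

The identity

$$\alpha_0\beta=r\alpha+(b-\rho)/2+j\tag{A.1}$$

and its symmetric version show that $\mathcal S_b\otimes\mathbb Z_v=R_v\oplus R_vj$ for each prime $v$. Here $R_v=\mathbb Z_v[\alpha]$ if $v\nmid D_0$, and $R_v=\mathbb Z_v[\beta]$ otherwise. Because $D_0$ and $D$ are coprime, $R_v$ is étale. It is split exactly when $\varepsilon(v)=1$.

Thus $\mathcal S_b\otimes\mathbb Q$ ramifies at $v$ exactly when $\varepsilon(v)=-1$ and $e_v:=\operatorname{ord}_v(\nu_b)$ is odd. A given $b$ can occur only if $q$ is the sole such prime.

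*Step 3: counting quadruples.* Suppose that this is so. By Deuring's theory and the Skolem–Noether theorem, curves with an action of $\mathcal S_b$ exist, and any two are related by a compatible quasi-isogeny, unique up to $\mathbb Q^\times$. A quadruple is therefore given by the parity of a power of Frobenius, together with, for each $v\neq q$, a homothety class of $\mathcal S_b$-stable lattices in $\mathbb Q_v^2$ with level structure. We claim that the number of choices at $v$ is $\sum_{i=0}^{e_v}\varepsilon(v)^i$.

- If $\varepsilon(v)=-1$, then $v\nmid N$ and $e_v$ is even. There is one class of $R_v$-lattices, and $j$ preserves it.
- If $\varepsilon(v)=1$, an $R_v$-lattice has an eigenbasis $u_1,u_2$ with $ju_1=su_2$, $ju_2=s'u_1$ and $ss'=-N\nu_b$. Its class is determined by $\operatorname{ord}_v(s)$, and it is $j$-stable when $s$ and $s'$ are integral. If $v\mid N$, exactly one eigenvalue of $\alpha$ is a unit, which forces the $v$-part of $C$ to be generated by $u_1/N$, say. By (A.1), $\beta$ kills it exactly when $N\mid s$. In all cases there are $e_v+1$ choices.

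Hence there are $2\Theta_b$ quadruples with invariant $b$, where

$$\Theta_b=\prod_{v\ne q}\sum_{i=0}^{e_v}\varepsilon(v)^i .$$

This count remains valid if the algebra also ramifies at some $v\ne q$, since then $\Theta_b=0$.

*Step 4: the lengths.* The deformation space of $(\mathcal E,\alpha)$ is the canonical lifting over $W(\overline{\mathbb F}_q)$. By [Gr], the endomorphism ring of its formal group modulo $q^i$ is $R_q+q^{i-1}(\operatorname{End}\mathcal E\otimes\mathbb Z_q)$. So $j$, and hence $\beta$, lifts exactly for $i\le(e_q+1)/2$. Therefore

$$(Z_*\cdot Z_m)_q=\sum_b(e_q+1)\,\Theta_b,$$

where the sum is over those $b$ for which $\varepsilon(q)=-1$ and $e_q$ is odd.

On the other hand, the forms in $\mathcal Q_m^-$ with middle coefficient $b$ have $a=\pm d$ with $d\mid\nu_b$. Hence

$$v_q(\Pi_m)=-2\sum_b\Theta_b\sum_{i=0}^{e_q}i\,\varepsilon(q)^i .$$

If $\varepsilon(q)=-1$ and $e_q$ is odd, the inner sum is $-(e_q+1)/2$. Otherwise $\sum_{i=0}^{e_q}\varepsilon(q)^i\ne0$, and (4.1) forces $\Theta_b=0$. The two expressions agree. ∎
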